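\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\sn}{\mathsf n}
\newcommand{\pl}{\partial}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ind}{ind}
\newcommand{\slch}{\operatorname{c\!\!\!/h}}
\newcommand{\Tslch}{\operatorname{Tc\!\!\!/h}}
\newcommand{\bb}{{}^{\mathrm b}\!}

\begin{document}

\title[Eta cochains for a non-invertible boundary operator]
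{Connes--Chern character and eta cochains\\ for a non-invertible boundary operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 58J28, 46L80; Secondary 58B34, 58J50}
\keywords{b-trace, relative cyclic cohomology, eta cochain, scattering matrix}

\begin{abstract}
Lesch, Moscovici and Pflaum computed the large time limit of the retracted
Connes--Chern character of a b-Dirac operator, assuming that the boundary
operator is invertible. We remove this assumption. The b-eta cochains always
converge, and the b-JLO cochains have complete asymptotic expansions in powers
of $1/t$. The limit contains a new term, which we compute in every degree from
the zero modes on the boundary and the scattering matrix at energy zero. As a
consequence, the higher Atiyah--Patodi--Singer identities for relative
$K$-theory classes extend to Dirac operators that are not Fredholm.
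\end{abstract}

\maketitle

\section*{Introduction}

Consider a compact manifold $M$ of dimension $m$ with boundary, an exact
b-metric on it, and a Dirac operator $D$. On the cylindrical end one has
$D=\Gamma\pl_x+D_\pl$. The operator defines a class $[D]\in K_m(M,\pl M)$
\cite{BDT}. Lesch, Moscovici and Pflaum \cite{LMP} applied the retraction of
Connes and Moscovici \cite{CM} to Getzler's b-version \cite{Get} of the JLO
cocycle \cite{JLO}. They obtained relative cyclic cocycles
\[
 \bigl(\bb\ch^n_t(D),\ \ch^{n+1}_t(D_\pl)\bigr),\qquad t>0,
\]
representing the Connes--Chern character of $[D]$, and they determined both ends
of this family. The limit $t\to0$ is local and exists for every $D$. The limit
$t\to\infty$, in which the eta cochains appear, was obtained under the
hypothesis $\Ker D_\pl=0$.

The same hypothesis underlies the index formul\ae\ of Getzler \cite{Get} and Wu
\cite{Wu}, their odd-dimensional analogue due to Xie \cite{Xie}, and Wang's
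equivariant and family versions \cite{Wa1,Wa2}. It excludes, for instance, the
signature operator on every manifold with non-empty boundary. When it fails, the
continuous spectrum of $D$ reaches $0$, and the exponential estimates used in
\cite{LMP} are lost. For the heat trace itself, which is the degree zero case,
this situation is understood through the work of Atiyah--Patodi--Singer
\cite{APS}, Melrose \cite{Mel} and M\"uller \cite{Mul}. In higher index theory
one usually restores invertibility by a perturbation, following Melrose and
Piazza \cite{MP}, but this changes the cochains. To our knowledge the limit of
the unperturbed cochains in positive degree has not been determined.

The aim of this paper is to compute that limit for arbitrary $D_\pl$. We now
summarize the results. Put $V=\Ker D_\pl$, and let $L\subset V$ be the space of
limiting values of extended solutions of $Du=0$. We prove in Theorem
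\ref{t:expansion} that, in the degrees of the appropriate parity,
\begin{equation}\label{eq:intro}
 \bb\Ch^k(tD)=\kappa^k(D)+\tau^k(D)+O(t^{-1}),\qquad
 \bb\slch^k(tD,D)=O(t^{-2}),
\end{equation}
and that both cochains have complete expansions in powers of $1/t$. Here
$\kappa^k(D)$ is the contribution of the $L^2$-kernel, known from \cite{CM,LMP}.
The \emph{scattering cochain} $\tau^k(D)$ is the new term. It is a trace over the
finite dimensional space $V$, given in closed form in Definition \ref{d:tau}. If
$P$ is the projection onto $L$ and $\gamma$ is the endomorphism that defines the
supertrace, its first components are
\[
 \tau^0(a_0)=\tfrac12\tr_L(\gamma Pa_0P),\qquad
 \tau^1(a_0,a_1)=-\tfrac1{\sqrt\pi}\tr_L(\gamma Pa_0P\,\Gamma a_1P).
\]
It follows (Theorem \ref{t:limit}) that the retracted cocycle always converges,
and that its limit is
\begin{equation}\label{eq:limit}
\begin{split}
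 \bb\ch^n_\infty(D)&=\sum_{j\ge0}\bigl(\kappa^{n-2j}(D)+\tau^{n-2j}(D)\bigr)
      +B\,\bb\Tslch^{n+1}_\infty(D),\\
 \ch^{n+1}_\infty(D_\pl)&=\sum_{j\ge0}\kappa^{n+1-2j}(D_\pl)
      +B\Tslch^{n+2}_\infty(D_\pl).
\end{split}
\end{equation}
For $V=0$ this is the theorem of \cite[\S4.2.2]{LMP}. The pairing formul\ae\ of
that paper extend accordingly (Corollaries \ref{c:pairing} and \ref{c:index}).
Examples show that $\tau^k$ can be non-zero in every degree and that the error
$O(t^{-1})$ in \eqref{eq:intro} is sharp. In odd dimensions the total scattering
cochain recovers the angle invariant of two Lagrangians that occurs in gluing
formul\ae\ for the eta invariant (Proposition \ref{p:angle}).

There are two analytic difficulties. First, the cochain of degree $k$ carries a
factor $t^k$, and there is no spectral gap to compensate for it. We rewrite its
Laplace transform using the resolvents $(D+i\mu)^{-1}$ and $(D-i\mu)^{-1}$
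alternately, which absorbs all commutators $[D,a_j]$. We then show that b-traces
of such products are meromorphic at $\mu=0$. The leading coefficient comes from
the $L^2$-kernel and from a Dirac operator on a half-line. Second, scaling alone
gives only $\bb\slch^k(tD,D)=O(t^{-1})$, which would allow the eta cochains to
diverge logarithmically. A commutator identity on the half-line shows that the
coefficient of $t^{-1}$ vanishes.

Section \ref{s:prelim} fixes the notation, states what we use from \cite{LMP},
and defines $\tau^k$. Section \ref{s:resolvent} contains the analysis at $\mu=0$,
and Section \ref{s:model} the computation on the half-line. The main results are
proved in Section \ref{s:main}.

\section{Preliminaries}\label{s:prelim}

\subsection{The setting}
We work in the setting of \cite{LMP}. The interior of $M$ is
$M^\circ=M_0\cup\bigl((-\infty,0]\times\pl M\bigr)$ with $M_0$ compact. The
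coordinate on the half-line is $x$, and $e^x$ is a boundary defining function.
Thus $a\in C^\infty(M)$ and its boundary value $a_\pl$ satisfy
$|a-a_\pl|\le c\|a\|_{C^1}e^x$ on the end.

The operator $D$ is self-adjoint on $\cH=L^2(M^\circ;W)$, where $W$ is a Clifford
module. All structures are products near the end, where
\begin{equation}\label{eq:product}
 D=\Gamma\pl_x+D_\pl,\qquad \Gamma^*=-\Gamma,\quad\Gamma^2=-1,\quad
 \Gamma D_\pl=-D_\pl\Gamma .
\end{equation}
We put $\cK=L^2(\pl M;W)$ and write $D_c$ for the operator \eqref{eq:product} on
$L^2(\R;\cK)$.

If $W$ has Clifford degree $q\ge0$, with grading $\alpha$ and generators
$E_1,\dots,E_q$, let $\gamma=(4\pi)^{-q/2}\alpha E_1\cdots E_q$. In the ungraded
case let $q=-1$ and $\gamma=1$. We take $q\equiv m$; all congruences are modulo
$2$. The endomorphism $\gamma$ is independent of $x$ on the end, and
\begin{equation}\label{eq:gamma}
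 \gamma A=(-1)^{q+1}A\gamma\qquad\text{for }A=D,\ \Gamma,\ D_\pl .
\end{equation}
On the boundary the role of $\gamma$ is played by
$\gamma_\pl=-(4\pi)^{-1/2}\gamma\Gamma$.

The b-trace $\bb\Tr A$ is the constant term, as $R\to\infty$, of the trace of $A$
over $M_0\cup\{x\ge-R\}$. As in \cite{MoPi}, we express it as an ordinary trace.
Let
\[
 \widetilde\cH=L^2(M_0;W)\oplus L^2(\R;\cK),
\]
and let $\chi$ be the projection onto $\cH\subset\widetilde\cH$. Operators on
subspaces of $\widetilde\cH$ are extended by zero. Suppose that $A=\chi A\chi$ is
locally of trace class, that $A^c$ is translation invariant on $L^2(\R;\cK)$, and
that $A-A^c\chi$ is of trace class. The trace of $A^c$ over $[-R,0]$ is
proportional to $R$, so
\begin{equation}\label{eq:btrace}
 \bb\Tr A=\Tr(A-A^c\chi).
\end{equation}

\subsection{The retracted cocycle}
With $\Delta_k$ the standard simplex, put
\[
 \langle A_0,\dots,A_k\rangle_t=\bb\Tr\int_{\Delta_k}\gamma A_0
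 e^{-\sigma_0t^2D^2}\cdots A_ke^{-\sigma_kt^2D^2}\,d\sigma .
\]
The b-JLO cochain (for $k\equiv q$) and its transgression (for $k\equiv q+1$)
are
\begin{align*}
 \bb\Ch^k(tD)(a_0,\dots,a_k)&=t^k\langle a_0,[D,a_1],\dots,[D,a_k]\rangle_t,\\
 \bb\slch^k(tD,D)(a_0,\dots,a_k)&=t^k\sum_{j=0}^k(-1)^j
 \langle a_0,\dots,[D,a_j],D,[D,a_{j+1}],\dots\rangle_t .
\end{align*}
They do not depend on the origin of the coordinate $x$. Indeed, a translation
changes $\bb\Tr A$ by a multiple of the trace of $A^c$ per unit length. This is
zero here, since conjugation by $u(x)\mapsto\Gamma u(-x)$ reverses the sign of
$A^c$.

For $k\ge m$ the integral
$\bb\Tslch^k_t(D)=\int_0^t\bb\slch^k(sD,D)\,ds$ converges at $0$
\cite[\S3.6]{LMP}. For $n\ge m$ with $n\equiv q$ put
\[
 \bb\ch^n_t(D)=\sum_{j\ge0}\bb\Ch^{n-2j}(tD)+B\,\bb\Tslch^{n+1}_t(D).
\]
The cochains of $D_\pl$ are defined in the same way, with $\Tr$ and $\gamma_\pl$,
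in the opposite parity. Let $i^*$ denote restriction to the boundary. The
coboundary of the relative cyclic complex is
\[
 \widetilde\pl(\varphi,\psi)=\bigl((b+B)\varphi-\psi\circ i^*,\,-(b+B)\psi\bigr).
\]

The following facts are proved in \cite[\S\S2.5, 2.6, 4.2.1]{LMP}, the first
following \cite{Get}. None of them needs $D_\pl$ to be invertible. One has
\begin{equation}\label{eq:cocycle}
 b\,\bb\Ch^{k-1}(tD)+B\,\bb\Ch^{k+1}(tD)=\Ch^k(tD_\pl)\circ i^* .
\end{equation}
The pair $c^n_t=\bigl(\bb\ch^n_t(D),\ch^{n+1}_t(D_\pl)\bigr)$ is a relative
cocycle representing the Connes--Chern character of $[D]$, and
\begin{equation}\label{eq:cohomologous}
 c^n_{t'}-c^n_t=\widetilde\pl\sum_{j\ge0}\int_t^{t'}
 \bigl(-\bb\slch^{n-2j-1}(sD,D),\ \slch^{n-2j}(sD_\pl,D_\pl)\bigr)\,ds .
\end{equation}
As $t\to0$, $c^n_t$ tends to the pair of currents given by the local index forms
$\omega_D$ and $\omega_{D_\pl}$.

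\subsection{Zero modes and the scattering cochain}
Let $H$ be the orthogonal projection onto the $L^2$-kernel of $D$, and let $\Pi$
be the orthogonal projection of $\cK$ onto $V=\Ker D_\pl$. Both have finite rank.
Put
\begin{align*}
 \varrho_H(a)&=HaH,&\omega_H(a,a')&=Ha(1-H)a'H,\\
 \varrho(a)&=\Pi a_\pl\Pi,&\omega(a,a')&=\Pi a_\pl(1-\Pi)a'_\pl\Pi .
\end{align*}
The operators in the second line commute with $\Gamma$. Following \cite{CM}, let
$\kappa^k(D)=0$ for odd $k$, and
\[
 \kappa^{2l}(D)(a_0,\dots,a_{2l})=\frac{(-1)^l}{l!}\Tr\bigl(\gamma\varrho_H(a_0)
 \omega_H(a_1,a_2)\cdots\omega_H(a_{2l-1},a_{2l})\bigr).
\]
The cochains $\kappa^k(D_\pl)$ are defined likewise from
$\gamma_\pl,\varrho,\omega$.

A solution of $Du=0$ is an \emph{extended solution} with limiting value $v\in V$
if $u-v$ is square integrable on the end. The limiting values form a Lagrangian
subspace $L\subset V$, that is, $V=L\oplus\Gamma L$ orthogonally; see \cite{Mul}
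or \cite[Lemma 1.1]{Nic}. Let $P$ be the orthogonal projection of $V$ onto $L$.
The involution $C=2P-1$ of $V$ is the scattering matrix at energy zero. With
$\pi_\pm=\frac12(1\pm i\Gamma)$ we have
\[
 C\Gamma=-\Gamma C,\qquad \pi_\pm C=C\pi_\mp,\qquad\Gamma\pi_\pm=\mp i\pi_\pm .
\]
Finally put $\theta(a)=P\,\Gamma\varrho(a)P$. Factorials of non-integers are
defined by Euler's Gamma function.

\begin{definition}\label{d:tau}
Let $k\equiv q$ and $a_0,\dots,a_k\in C^\infty(M)$. Let $\Theta$ and $\Omega$ be
the matrices over $\operatorname{End}V$, with rows and columns indexed by
$0,\dots,k$, whose only non-zero entries are
\[
 \Theta_{j-1,j}=\theta(a_j),\qquad\Omega_{j-1,j+1}=\omega(a_j,a_{j+1}).
\]
Define $S$, $T$ and $Y$ by
\begin{equation}\label{eq:STY}
 S=(1+\Omega)^{1/2},\qquad T=\bigl(1+P(S-1)P+\Theta\bigr)^{-1}P,\qquad SY+YS=T .
\end{equation}
The \emph{scattering cochain} is
\[
 \tau^k(D)(a_0,\dots,a_k)=\frac1{(k/2)!}\,
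 \tr_V\bigl(\gamma\varrho(a_0)Y_{0k}\bigr).
\]
\end{definition}

Since $\Theta$ and $\Omega$ are strictly upper triangular, $S$ and $T$ are given
by terminating series. The map $Y\mapsto SY+YS$ is twice the identity plus a
nilpotent map, so $Y$ exists and is unique. The matrices are a concrete form of
Quillen's bookkeeping with algebra cochains \cite{Qui}. Writing
$\omega=\omega(a_1,a_2)$, the first entries are
\[
 Y_{00}=\tfrac12P,\qquad Y_{01}=-\tfrac12\theta(a_1),\qquad
 Y_{02}=\tfrac12\theta(a_1)\theta(a_2)-\tfrac14P\omega P
        -\tfrac18(\omega P+P\omega).
\]

\subsection{The JLO integrand in terms of resolvents}
Let $\Sigma=\{\mu\ne0:|\arg\mu|<\pi/3\}$ and $z=\mu^2$. A \emph{resolvent pair}
consists of two commuting holomorphic families $r_\pm(\mu)$, $\mu\in\Sigma$, of
bounded operators such that
\[
 \pl_\mu r_\pm=\mp i\,r_\pm^2,\qquad r_--r_+=2i\mu\,r_+r_- .
\]
The resolvents $(A\pm i\mu)^{-1}$ of a self-adjoint operator $A$ on a closed
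subspace, extended by zero, form such a pair. Put $g=r_+r_-$ and
$h=\frac12(r_++r_-)$. Let $r_j=r_+$ for even $j$ and $r_j=r_-$ for odd $j$, and
define
\begin{equation}\label{eq:Phi}
 \Phi=r_0\,[a_1,r_1]\,[a_2,r_2]\cdots[a_k,r_k]\,r_{k+1}.
\end{equation}
This product has $k+2$ factors. Number the gaps between them $0,\dots,k$, let
$\Phi_j$ be the product with $h$ inserted in gap $j$, and put
$\Psi=\sum_{j=0}^k(-1)^j\Phi_j$.

\begin{lemma}\label{l:algebra}
\textup{(1)} If $r_\pm=(D\pm i\mu)^{-1}$, then $g=(D^2+z)^{-1}$ and
\[
 \Phi=g[D,a_1]g\cdots[D,a_k]g .
\]
Moreover $\Phi_j$ is obtained by replacing the $j$-th factor $g$, counted from
$0$, with $gDg$. The same holds for $D_c$.

\textup{(2)} The derivative $(-\pl_z)^\nu\Phi$ is a linear combination of products
of $a_1,\dots,a_k$ and exactly $k+2+2\nu$ factors $r_\pm$. Its coefficients are
constants, and they are the same for all resolvent pairs. The same holds for
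$\Psi$, with $k+3+2\nu$ factors.
\end{lemma}

\begin{proof}
Part (1) follows from $[a,r_\pm]=r_\pm[D,a]r_\pm$, $r_jr_{j+1}=g$ and $h=Dg$.

For (2), note that
$\pl_\mu[a,r_\pm]=\mp i\,(r_\pm[a,r_\pm]+[a,r_\pm]r_\pm)$. Hence
differentiating the factors of \eqref{eq:Phi} inserts $i(r_--r_+)=-2\mu g$ into
each gap in turn. Also $\pl_\mu g=-2\mu g^2$ and $\pl_\mu h=-2\mu gh$. So on a
product \eqref{eq:Phi} with monomials in $g$ and $h$ inserted in its gaps,
$-\pl_z=-(2\mu)^{-1}\pl_\mu$ produces an integer combination of such products,
each with one more factor $g$.
\end{proof}

\section{Resolvent estimates at the threshold}\label{s:resolvent}

In this section we determine the behavior at $\mu=0$ of the b-trace of any
sufficiently long product of resolvents and functions.

\subsection{Words and their realizations}
Put $Q_\pm=\pm i\mu(D\pm i\mu)^{-1}$ and $Q^c_\pm=\pm i\mu(D_c\pm i\mu)^{-1}$.
For $\mu>0$ these have norm at most $1$. Let $D_L$ be the self-adjoint operator
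$\Gamma\pl_x$ on $L^2((-\infty,0];V)$ with boundary condition $u(0)\in L$, and
put $Q^L_\pm=\pm i\mu(D_L\pm i\mu)^{-1}$. Solving the ordinary differential
equations gives the kernels
\begin{align}
 (Q^c_\pm\Pi)(x,y)&=\mu e^{-\mu|x-y|}
   \bigl(\pi_\pm1_{x<y}+\pi_\mp1_{x>y}\bigr)\Pi,\label{eq:free}\\
 Q^L_\pm(x,y)&=(Q^c_\pm\Pi)(x,y)+\mu e^{\mu(x+y)}\pi_\pm C,\qquad x,y<0.
   \label{eq:halfline}
\end{align}
The boundary condition holds because $\pi_\mp+\pi_\pm C=2P\pi_\mp$ on $V$.

A \emph{word} $w$ is a formal product of \emph{resolvent letters} $Q_\pm$ and
\emph{coefficient letters} $a$. Here $a$ is a smooth function on $M$, or $\gamma$
times such a function. We realize each letter in three ways as a pair
$(\ell,\ell^c)$, where $\ell=\chi\ell\chi$ and $\ell^c$ is translation invariant:
\[
\begin{array}{l|c|c}
 &\text{resolvent letter}&\text{coefficient letter}\\ \hline
 \text{geometric realization}&(Q_\pm,\ Q^c_\pm)&(a,\ a_\pl)\\
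 H\text{-realization}&(H,\ 0)&(a,\ a_\pl)\\
 L\text{-realization}&(Q^L_\pm,\ Q^c_\pm\Pi)&(a_\pl\chi,\ a_\pl)
\end{array}
\]
In each realization a word gives a pair $(w,w^c)$ by multiplication. We denote
$\Tr(w-w^c\chi)$ in the three cases by $\bb\Tr w$, $\bb\Tr_Hw$ and $\bb\Tr_Lw$.

Call $\ell-\ell^c\chi$ and $[\ell^c,\chi]$ the \emph{defects} of a letter. We
claim that
\begin{equation}\label{eq:expansion}
 w-w^c\chi=\sum U_0N_1U_1\cdots N_sU_s,\qquad s\ge1,
\end{equation}
with the same finite sum in all three realizations. Each term arises from $w^c$
by replacing $s$ of its letters with a defect $N_j$ of that letter. The $U_j$ are
the intervening products of letters $\ell^c$, possibly empty.

To see this, write each letter as $\ell=(\ell^c+N)\chi$ with
$N=\ell-\ell^c\chi$. As $\chi\ell=\ell$, we get
$w=\bigl(\prod(\ell^c+N)\bigr)\chi$. Expand the product. In each term other than
$w^c\chi$, commute the final $\chi$ to the left until it is absorbed by
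$N\chi=N$. This gives \eqref{eq:expansion}.

If $w$ contains a resolvent letter, then $w-w^c\chi$ has finite rank in the $H$-
and $L$-realizations. In the second case this follows from \eqref{eq:expansion},
because the defects have finite rank by \eqref{eq:free} and \eqref{eq:halfline}.
Both $\bb\Tr_Hw$ and $\bb\Tr_Lw$ are independent of $\mu$, the latter by dilation
of the variable $x$.

Let $\cL^r$ denote the Schatten classes, with $\cL^\infty$ the bounded operators.
A holomorphic function from $\Sigma$ to a Banach space is \emph{tempered} if it
is polynomially bounded on $\Sigma\cap\{|\mu|\ge\varepsilon\}$ for every
$\varepsilon>0$. It is \emph{admissible} if, in addition, it extends
meromorphically to a disc about $0$. Recall that a holomorphic family of bounded
operators is holomorphic in $\cL^r$ as soon as it is locally bounded in $\cL^r$.

\begin{theorem}\label{t:words}
Let $w$ be a word with $p>m$ resolvent letters. In the geometric realization,
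$w-w^c\chi$ is tempered in $\cL^1$. Its trace extends holomorphically to a disc
about $\mu=0$, and
\[
 \bb\Tr w\big|_{\mu=0}=\bb\Tr_Hw+\bb\Tr_Lw .
\]
The disc does not depend on the coefficients. On its union with $\Sigma$, the
trace is bounded by a polynomial in $|\mu|$ times the product of their
$C^1$-norms.
\end{theorem}

The proof occupies the rest of this section. The number $p$ is fixed throughout.

\subsection{Estimates on the cylinder}
Let $\lambda_1$ be the smallest positive eigenvalue of $|D_\pl|$ (or $\infty$ if
there is none), and put $\delta=\min(1/2,\lambda_1/6)$. Let $\zeta$ be
multiplication by $e^{-\delta|x|}$ on $L^2(\R;\cK)$ and by $1$ on $L^2(M_0;W)$.
Define $e_\mu:V^2\to\widetilde\cH$ and
$X:\widetilde\cH\oplus V^2\to\widetilde\cH$ by
\[
 e_\mu(v_-,v_+)=e^{-\mu|x|}(v_-1_{x<0}+v_+1_{x>0}),\qquad
 X(f,v)=\zeta f+e_\mu v .
\]
For a family $A$ write $A^\dagger(\mu)=A(\bar\mu)^*$. For $\mu>0$ we also use the
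normalized map $\widehat X(f,v)=\zeta f+\sqrt\mu\,e_\mu v$.

\begin{lemma}\label{l:cylinder}
Let $U$ be a product of $d\le p$ factors $Q^c_\pm$ and any number of constant
bounded operators on $\cK$, or let $U=1$ and $d=0$.
\begin{enumerate}
\item $UX$ and $X^\dagger U$ are tempered in $\cL^{p/d}$.
\item $X^\dagger UX$ is admissible in $\cL^{p/d}$.
\item As $\mu\searrow0$,
$\widehat X^*U\widehat X\to\zeta U_H\zeta\oplus e_1^*U_Le_1$ in $\cL^{p/d}$.
Here $U_H$ and $U_L$ arise from $U$ by replacing $Q^c_\pm$ with $0$ and with
$Q^c_\pm(1)\Pi$, respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
For $d=0$ the claims follow because $\zeta e_\mu$ is holomorphic for
$\operatorname{Re}\mu>-\delta$ and $e_\mu^\dagger Ue_\mu=\mu^{-1}e_1^*Ue_1$. Let
$d\ge1$.

We use an inequality of Kato--Seiler--Simon type. Let $F_1(\xi),F_2(\xi)$ be
operators into $\cK$, defined for $\xi\in I\subset\R$, with
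$\|F_j(\xi)\|\le c_j$ and $\int_I\|F_j(\xi)f\|^2d\xi\le c_j^2\|f\|^2$. Then
\begin{equation}\label{eq:KSS}
 \Bigl\|\int_IF_1(\xi)^*\phi(\xi)F_2(\xi)\,d\xi\Bigr\|_r\le c_1c_2\,|\phi|_r,
 \qquad|\phi|_r=\Bigl(\int_I\|\phi(\xi)\|_r^r\,d\xi\Bigr)^{1/r}.
\end{equation}
For $r=1$ this is the triangle inequality, and for $r=\infty$ it is the
Cauchy--Schwarz inequality. The general case follows by complex interpolation.
The hypothesis on $F_j$ holds for the Fourier transform of any bounded map into
$(L^1\cap L^2)(\R;\cK)$.

The symbol of $Q^c_\pm$ is
\begin{equation}\label{eq:symbol}
 Q^c_\pm(\mu,\xi)=\pm i\mu\,(i\xi\Gamma+D_\pl\mp i\mu)\,
 (D_\pl^2+\xi^2+\mu^2)^{-1}.
\end{equation}
For $\mu\in\Sigma$ its singular values are at most
$c|\mu|(\lambda^2+\xi^2+|\mu|^2)^{-1/2}$, where $\lambda$ runs through the
eigenvalues of $D_\pl$. Hence
\[
 |Q^c_\pm|_p^p\le c|\mu|^p\sum_\lambda(\lambda^2+|\mu|^2)^{(1-p)/2}.
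\]
By Weyl's law the sum converges, since $p-1>\dim\pl M$. The right hand side is
polynomially bounded, and it is $O(|\mu|)$ as $\mu\to0$. By H\"older's
inequality, $|U|_{p/d}$ is polynomially bounded and tends to $0$ as $\mu\to0$.

(1) The operator $U'=[x,U]$ has symbol $i\pl_\xi U$. Differentiating a factor
$Q^c_\pm$ multiplies it by an operator of norm $O(|\mu|^{-1})$, so $|U'|_{p/d}$
is polynomially bounded for $|\mu|\ge\varepsilon$. Now apply \eqref{eq:KSS} to
both terms of
\[
 UX=(x+i)^{-1}U\,(x+i)X+(x+i)^{-1}U'X .
\]
The claim for $X^\dagger U$ follows by taking adjoints.

(2) Temperedness follows from (1). We have
\[
 X^\dagger UX=\frac1{2\pi}\int_\R F(\bar\mu,\bar\xi)^*\,U(\mu,\xi)\,
 F(\mu,\xi)\,d\xi,
\]
where
\[
 F(\mu,\xi)(f,v)=\widehat{\zeta f}(\xi)+\frac{v_-}{\mu-i\xi}
 +\frac{v_+}{\mu+i\xi}.
\]
By \eqref{eq:KSS}, the integral over $|\xi|>\delta/2$ is holomorphic in
$\cL^{p/d}$ for $|\mu|<\delta/4$. By \eqref{eq:symbol}, the integrand has the
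form $(\xi^2+\mu^2)^{-d-2}A(\mu,\xi)$, with $A$ holomorphic in $\cL^{p/d}$ for
complex $|\mu|,|\xi|<\delta$. For small $\mu\in\Sigma$, deform
$[-\delta/2,\delta/2]$ to the upper semicircle. The integral over the semicircle
is holomorphic for $|\mu|<\delta/4$. The only pole crossed is $\xi=i\mu$, with
residue
\[
 \frac1{(d+1)!}\,\pl_\xi^{d+1}
 \bigl((\xi+i\mu)^{-d-2}A(\mu,\xi)\bigr)\Big|_{\xi=i\mu}.
\]
This is meromorphic in $\mu$.

(3) The block $\zeta U\zeta$ tends to $0=\zeta U_H\zeta$ by \eqref{eq:KSS}. The
other blocks have rank at most $2\dim V$, so norm convergence suffices for them.
The symbol of $U$ is uniformly bounded, and $\widehat{\zeta f}$ is bounded in
$L^2\cap L^\infty$ by $c\|f\|$. Splitting the integral at $|\xi|=1$ shows that
the off-diagonal blocks are $O(\sqrt\mu\,|\log\mu|)$. After the substitution
$\xi=\mu\eta$, the four entries of the last block are
\[
 \frac1{2\pi}\int_\R\frac{\Pi\,U(\mu,\mu\eta)\,\Pi}{(1\pm i\eta)(1\pm i\eta)}
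 \,d\eta ,
\]
with independent signs. By \eqref{eq:symbol}, $Q^c_\pm(\mu,\mu\eta)$ tends in
norm to $Q^c_\pm(1,\eta)\Pi$. Dominated convergence gives the limit
$e_1^*U_Le_1$.
\end{proof}

\subsection{Comparison with the cylinder}
The continuation of the cut-off resolvent is well known \cite{Gui,Mel,Mul}. We
recall the argument because we need it in a Schatten norm.

\begin{lemma}\label{l:cutoff}
For $\phi\in C_c^\infty(M^\circ)$ the family $\phi Q_\pm\phi$ is admissible in
$\cL^p$.
\end{lemma}

\begin{proof}
By local elliptic regularity $\phi(D+i)^{-1}\in\cL^p$, and
$\|(D+i)Q_\pm\|\le c(1+|\mu|)$ on $\Sigma$. So the family is tempered.

Choose a partition of unity $\phi_0+\phi_1=1$ and cut-off functions $\psi_j$ with
$\psi_j\phi_j=\phi_j$. We require that $\psi_0$ has compact support and that
$\psi_1$ is supported in $x<0$. Write $R(\mu)=(D\pm i\mu)^{-1}$ and
$R^c(\mu)=(D_c\pm i\mu)^{-1}$. For fixed $\mu_0>0$ put
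$G(\mu)=\psi_1R^c(\mu)\phi_1+\psi_0R(\mu_0)\phi_0$. Then
$(D\pm i\mu)G=1+K$, where
\[
 K(\mu)=[D,\psi_1]R^c(\mu)\phi_1+
 \bigl([D,\psi_0]\pm i(\mu-\mu_0)\psi_0\bigr)R(\mu_0)\phi_0 .
\]
We may enlarge $\phi$ so that $\phi K=K$. Then
$(D\pm i\mu)G\phi=\phi(1+K\phi)$.

The family $K\phi$ is compact and holomorphic on
$\Sigma\cup\{|\mu|<\delta\}$. Indeed, on $V$-valued functions the kernel of $R^c$
is entire in $\mu$ by \eqref{eq:free}, and on $V^\perp$-valued functions
$|D_c|\ge\lambda_1$. For large $\mu_0$ we have $\|K(\mu_0)\phi\|<1$. By the
analytic Fredholm theorem, $(1+K\phi)^{-1}$ is meromorphic. Since $\phi G\phi$ is
meromorphic in $\cL^p$ near $0$ by Lemma \ref{l:cylinder}(2), so is
$\phi R\phi=\phi G\phi\,(1+K\phi)^{-1}$.
\end{proof}

\begin{lemma}\label{l:defect}
Let $N$ be a defect in the geometric realization. Let $N_H$ and $N_L$ be the same
defect in the other two realizations, at $\mu=1$. Put $r=p$ for a resolvent
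letter and $r=\infty$ for a coefficient letter.
\begin{enumerate}
\item $N=X\sn X^\dagger$ with $\sn$ admissible in $\cL^r$.
\item For $\mu>0$ put
$\widehat\sn=(1\oplus\mu^{-1/2})\,\sn\,(1\oplus\mu^{-1/2})$, so that
$N=\widehat X\widehat\sn\widehat X^*$. As $\mu\searrow0$, $\widehat\sn$ converges
in $\cL^r$ to a block diagonal operator $\sn_H\oplus\sn_L$, and
\[
 \zeta\sn_H\zeta=N_H,\qquad e_1\sn_Le_1^*=N_L .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For a coefficient letter $[a_\pl,\chi]=0$. For the other defect take
$\sn=\zeta^{-2}(a-a_\pl\chi)\oplus0$. Its norm is at most $c\|a\|_{C^1}$ because
$2\delta\le1$, and (2) is clear. It remains to treat $N=Q_\pm-Q^c_\pm\chi$ and
$N=[Q^c_\pm,\chi]$.

\emph{Step 1: factorization.} Let $\cH_0=L^2(\R;V)$ and let $\cH_1$ be its
orthogonal complement in $\widetilde\cH$. Let $J$ be the projection onto sections
supported in $M_0$ or in $|x|\le1$. Every $u=Nf$ satisfies
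$(D_c\pm i\mu)u=0$ on the cylinder away from $x=0$. Hence $u''=(D_\pl^2+\mu^2)u$
there. Since $u\in L^2$, separation of variables gives $\Pi u=e_\mu(v_-,v_+)$
with
\[
 v_\pm=\frac{\mu}{1-e^{-\mu}}\int_{0<\pm y<1}\Pi u(y)\,dy,
\]
and
\[
 (1-\Pi)u(y\pm j)=e^{-j\Lambda}(1-\Pi)u(y),\qquad 0<\pm y<1,\quad j=1,2,\dots
\]
Here $\Lambda=(D_\pl^2+\mu^2)^{1/2}$ on $V^\perp$. For $\mu\in\Sigma$ or
$|\mu|<\delta$ one has $\operatorname{Re}\Lambda\ge\lambda_1/3\ge2\delta$. These
formul\ae\ therefore say that $u=XEJu$, for a family $E$ of bounded operators
with range in $\cH_1\oplus V^2$ which is tempered and holomorphic at $0$.

The same argument applies to $N^\dagger$, so $N=X\sn X^\dagger$ with
$\sn=E\,(JNJ)\,E^\dagger$. Lemmas \ref{l:cylinder}(2) and \ref{l:cutoff} show
that $JNJ$ is admissible in $\cL^p$. This proves (1).

\emph{Step 2: the orders at $0$.} Let $\sn_{ij}$ be the blocks of $\sn$ with
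respect to $\cH_1\oplus V^2$. For $\mu>0$, the blocks of $N$ with respect to
$\cH_1\oplus\cH_0$ are
\[
 \zeta\sn_{11}\zeta,\qquad\zeta\sn_{12}e_\mu^*,\qquad e_\mu\sn_{21}\zeta,\qquad
 e_\mu\sn_{22}e_\mu^* .
\]
Now $\|N\|\le2$, and $\sqrt{2\mu}\,e_\mu$ is an isometry. Thus
$\zeta\sn_{11}\zeta=O(1)$, both $\zeta\sn_{12}$ and $\sn_{21}\zeta$ are
$O(\mu^{1/2})$, and $\sn_{22}=O(\mu)$. Since $\zeta$ is injective with dense
range, comparison of Laurent coefficients shows that $\sn$ is holomorphic at $0$
and that $\sn_{12},\sn_{21},\sn_{22}$ vanish there. Consequently $\widehat\sn$
tends to $\sn_H\oplus\sn_L$, where $\sn_H=\sn_{11}(0)$ and
$\sn_L=\sn_{22}'(0)$.

By the spectral theorem, $Q_\pm\to H$ and $Q^c_\pm\to0$ strongly as
$\mu\searrow0$. Moreover the range of $H$ lies in $\cH_1$, because the
$V$-component of a solution of $Du=0$ is constant on the end. Hence
$\zeta\sn_H\zeta=N_H$.

\emph{Step 3: the block $\sn_L$.} For $N=[Q^c_\pm,\chi]$, formula
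\eqref{eq:free} shows that $\sn_{22}=\mu\,\sn_L$ and $e_1\sn_Le_1^*=N_L$. For
$N=Q_\pm-Q^c_\pm\chi$ the same applies to all entries of $\sn_{22}$ except the one
belonging to $x,y<0$. That entry contributes a kernel
$\mu e^{\mu(x+y)}\beta(\mu)$, with $\beta$ holomorphic at $0$. In view of
\eqref{eq:halfline}, we have to show that $\beta(0)=\pi_\pm C$.

The equation $(D_c\pm i\mu)Nf=0$ on $x<0$ shows that $\beta$ has range in
$\pi_\pm V$. Take $f\in C_c^\infty((-\infty,0);V)$ and put $v=\int f$. By Step 2,
\[
 \mu^{-1}Q_\pm f=\mu^{-1}\chi\bigl(Q^c_\pm f+e_\mu\sn_{22}e_\mu^*f
 +\zeta\sn_{12}e_\mu^*f\bigr)
\]
converges in $L^2_{\mathrm{loc}}$ as $\mu\searrow0$, and the last term converges
in $\cH_1$. The limit $u$ satisfies $Du=\pm if$. For $x<0$ close to $0$, its
$V$-component equals $(\pi_\mp+\beta(0))v$. Therefore
$u\mp i\Gamma\int_x^0f(y)\,dy$, with the integral extended by zero to $M_0$, is an
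extended solution with limiting value $(\pi_\mp+\beta(0))v$.

So $\pi_\mp+\beta(0)$ maps $V$ into $L$, and so does
$\pi_\mp+\pi_\pm C=2P\pi_\mp$. Their difference $\beta(0)-\pi_\pm C$ has range in
$L\cap\pi_\pm V$. This space is zero because $\Gamma L\perp L$.
\end{proof}

\subsection{Proof of Theorem \ref{t:words}}
By Lemma \ref{l:defect}, a term of \eqref{eq:expansion} equals
\[
 (U_0X)\,\sn_1\,(X^\dagger U_1X)\,\sn_2\cdots\sn_s\,(X^\dagger U_s),
\]
where $N_j=X\sn_jX^\dagger$. Each of the $p$ resolvent letters contributes $1/p$
to the sum of the reciprocal Schatten exponents. By Lemma \ref{l:cylinder} and
H\"older's inequality, the term is tempered in $\cL^1$. Its trace is
\begin{equation}\label{eq:cyclic}
 \Tr\bigl(\sn_1\,(X^\dagger U_1X)\cdots\sn_s\,(X^\dagger U_sU_0X)\bigr),
\end{equation}
and this is admissible because every factor is.

For $\mu>0$ we may replace $X$ and $\sn_j$ in \eqref{eq:cyclic} by $\widehat X$
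and $\widehat\sn_j$. As $\mu\searrow0$, every factor then converges in its
Schatten class to a block diagonal operator. By Lemmas \ref{l:cylinder}(3) and
\ref{l:defect}(2), the two blocks of the limit contribute the traces of the same
term of \eqref{eq:expansion} in the $H$- and in the $L$-realization. Summing over
the terms, $\bb\Tr w$ tends to $\bb\Tr_Hw+\bb\Tr_Lw$. A meromorphic function with
a finite limit along a ray has no pole, so $\bb\Tr w$ is holomorphic at $0$.

The coefficients enter \eqref{eq:cyclic} multilinearly, through the operators
$a_\pl$ and $\zeta^{-2}(a-a_\pl\chi)$, whose norms are at most $c\|a\|_{C^1}$.
This gives the asserted bound on a fixed small circle about $0$, and on the part
of $\Sigma$ outside that circle. The maximum principle gives it inside. \qed

\section{The model on the half-line}\label{s:model}

We now evaluate the two limiting traces on $\Phi$ and $\Psi$. In this section
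$\mu=1$, so $r_\pm=\mp iQ_\pm$, and $\gamma a_0\Phi$ and $\gamma a_0\Psi$ are
linear combinations of words.

\begin{proposition}\label{p:model}
\textup{(1)} If $k\equiv q$, then
\begin{align*}
 \bb\Tr_H(\gamma a_0\Phi)&=(k/2)!\;\kappa^k(D)(a_0,\dots,a_k),\\
 \bb\Tr_L(\gamma a_0\Phi)&=(k/2)!\;\tau^k(D)(a_0,\dots,a_k).
\end{align*}
\textup{(2)} If $k\equiv q+1$, then
$\bb\Tr_H(\gamma a_0\Psi)=\bb\Tr_L(\gamma a_0\Psi)=0$.
\end{proposition}

\begin{proof}
\emph{The $H$-realization.} Here $r_\pm=\mp iH$, so $h=0$ and $\Psi=0$. The
commutators $[a,H]$ exchange the range and the kernel of $H$, and
$H[a,H][a',H]=-\omega_H(a,a')$. Thus $\Phi=0$ for odd $k$, while for $k=2l$
\[
 \Phi=(-1)^lH\,\omega_H(a_1,a_2)\cdots\omega_H(a_{2l-1},a_{2l}).
\]
This proves the claims about $\bb\Tr_H$.

\emph{The operator $\Phi$ in the $L$-realization.} Now
$r_\pm=(D_L\pm i)^{-1}$. By \eqref{eq:free} and \eqref{eq:halfline},
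\begin{gather*}
 r_\pm(x,0)=\mp2i\,e^x\pi_\pm P,\qquad r_\pm(0,y)=\mp2i\,e^yP\pi_\mp,\\
 g(x,y)=\tfrac12\bigl(e^{-|x-y|}+Ce^{x+y}\bigr).
\end{gather*}
Since $\varrho(a)$ commutes with $\pi_\pm$, the kernel of $[\varrho(a),r_\pm]$ is
\[
 \mp i\,\pi_\pm[\varrho(a),C]\,e^{x+y}=4\pi_\pm\theta(a)\pi_\mp e^{x+y}
 =-r_\pm(x,0)\,\theta(a)\,r_\pm(0,y).
\]
Write $A\delta_0A'$ for the operator with kernel $A(x,0)A'(0,y)$. Using
$r_\pm=\Pi r_\pm\Pi$ we obtain
\begin{gather*}
 \Pi[a,r_\pm]\Pi=-r_\pm\,\theta(a)\delta_0\,r_\pm,\qquad
 (1-\Pi)[a,r_\pm](1-\Pi)=0,\\
 \Pi[a,r_\pm](1-\Pi)[a',r_\mp]\Pi=-r_\pm\,\omega(a,a')\,r_\mp .
\end{gather*}
Insert $1=\Pi+(1-\Pi)$ into every gap of \eqref{eq:Phi}. The result is
\begin{equation}\label{eq:tiling}
 \Phi=\sum(-1)^s\,g\,v_1\,g\cdots v_s\,g .
\end{equation}
The sum runs over the partitions of $(1,\dots,k)$ into consecutive blocks of
length one or two, and $s$ is the number of blocks. A block $(j)$ contributes
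$v=\theta(a_j)\delta_0$, and a block $(j,j+1)$ contributes
$v=\omega(a_j,a_{j+1})$. The kernel of $\Phi$ is continuous, and
$\bb\Tr_L(\gamma a_0\Phi)$ is the constant term as $R\to\infty$ of
\[
 \int_{-R}^0\tr_V\bigl(\gamma\varrho(a_0)\Phi(x,x)\bigr)\,dx .
\]

\emph{Proof of (1).} By \eqref{eq:tiling}, $\Phi$ is the $(0,k)$ entry of the
matrix $\mathbf g$ determined by
$\mathbf g=g-g(\Omega+\Theta\delta_0)\mathbf g$. The kernel $g$ is the Green's
function of $1-\pl_x^2$ with Neumann condition on $L$ and Dirichlet condition on
$\Gamma L$, and $g(x,0)=e^xP$. Hence $u=\mathbf gf$ is the $L^2$-solution of
\[
 -u''+S^2u=f,\qquad(1-P)u(0)=0,\qquad Pu'(0)+\Theta u(0)=0 .
\]
Write $u$ as the solution of the Dirichlet problem plus $e^{Sx}u(0)$. Then
$u'(0)=Su(0)-\int_{-\infty}^0e^{Sy}f(y)\,dy$, and the boundary conditions give
$u(0)=T\int_{-\infty}^0e^{Sy}f(y)\,dy$. Thus
\[
 \mathbf g(x,y)=\tfrac12S^{-1}\bigl(e^{-S|x-y|}-e^{S(x+y)}\bigr)
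 +e^{Sx}\,T\,e^{Sy}.
\]
The integral $\int_{-\infty}^0e^{Sx}Te^{Sx}dx$ solves the last equation in
\eqref{eq:STY}, so it equals $Y$. Therefore
\[
 \int_{-R}^0\mathbf g(x,x)\,dx=\tfrac R2S^{-1}-\tfrac14S^{-2}+Y+o(1).
\]
It remains to see that $S^{-2}=(1+\Omega)^{-1}$ does not contribute. For odd $k$
its $(0,k)$ entry is zero. For even $k$ that entry and $\varrho(a_0)$ commute with
$\Gamma$, while $\gamma$ anticommutes with $\Gamma$ by \eqref{eq:gamma}. So the
trace of their product vanishes.

\emph{Proof of (2).} Since $h(1-\Pi)=0$, inserting $h$ into a gap inside a block
of length two gives zero. In any other gap it replaces the corresponding factor
$g$ of \eqref{eq:tiling} by $hg=D_Lg^2$. One has
\[
 g^2(x,y)=\tfrac14\bigl((1+|x-y|)e^{-|x-y|}+(1-x-y)Ce^{x+y}\bigr).
\]
Applying $\Gamma\pl_x$ gives
\[
 (hg)(x,y)=-\tfrac14\Gamma\bigl((x-y)e^{-|x-y|}+(x+y)Ce^{x+y}\bigr).
\]
Because $C$ anticommutes with $\Gamma$, this says that
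\[
 hg=-\tfrac12[\Xi,g],\qquad\Xi=x\Gamma .
\]
(Clifford multiplication by the position vector plays a similar role in the small
time analysis of the eta invariant by Bismut and Freed \cite{BF}.)

Fix a term of \eqref{eq:tiling} and sum over the gaps $j$ with the signs
$(-1)^j$. All kernels decay exponentially away from the diagonal, so the factors
$\Xi$ cause no convergence problems. Next to a factor $\theta(a)\delta_0$, the
function $\Xi$ is evaluated at $x=0$ and vanishes. The two gaps adjacent to a
factor $\omega(a,a')$ carry the same sign. Their contributions next to that
factor therefore combine to a multiple of $[\omega(a,a'),\Xi]=0$. Only the two
outermost terms remain:
\[
 \Psi=-\tfrac12\bigl(\Xi\Phi-(-1)^k\Phi\,\Xi\bigr).
\]
For $k\equiv q+1$ we have $\Gamma\gamma=(-1)^k\gamma\Gamma$. Hence
$\tr_V(\gamma\varrho(a_0)\Psi(x,x))=0$ for every $x$.
\end{proof}

\section{The main results}\label{s:main}

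No assumption on $\Ker D_\pl$ is made in this section. All $O$-terms for cochains
are uniform for $a_0,\dots,a_k$ bounded in $C^1(M)$.

\subsection{Large time expansions}

\begin{theorem}\label{t:expansion}
There are continuous cochains $\varphi^k_j$ and $\psi^k_j$ on $C^\infty(M)$ such
that, as $t\to\infty$,
\begin{align*}
 \bb\Ch^k(tD)&\sim\kappa^k(D)+\tau^k(D)+\sum_{j\ge1}\varphi^k_j\,t^{-j}
   &&(k\equiv q),\\
 \bb\slch^k(tD,D)&\sim\sum_{j\ge2}\psi^k_j\,t^{-j}&&(k\equiv q+1).
\end{align*}
\end{theorem}

\begin{proof}
We treat both cases together. In the first case put $k'=k$, $F=\gamma a_0\Phi$
and $I(t)=\bb\Ch^k(tD)(a_0,\dots,a_k)$. In the second put $k'=k+1$,
$F=\gamma a_0\Psi$ and $I(t)=t\;\bb\slch^k(tD,D)(a_0,\dots,a_k)$.

As a function of $t^2$, the integral over $\Delta_{k'}$ in the definition of the
cochain, multiplied by $t^{2k'}$, is a convolution of $k'+1$ heat operators. By
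Lemma \ref{l:algebra}(1) its Laplace transform is $F$, formed with
$r_\pm=(D\pm i\mu)^{-1}$. Let $\mathcal C$ be the upward oriented contour made of
the rays $\arg z=\pm3\pi/5$, $|z|\ge1$, and the arc of the unit circle through
$1$. By Laplace inversion and $\nu$ integrations by parts, $I(t)$ is the b-trace
of
\begin{equation}\label{eq:contour}
 \frac{t^{-k'-2\nu}}{2\pi i}\int_{t^{-2}\mathcal C}e^{t^2z}\,
 (-\pl_z)^\nu F\,dz .
\end{equation}

Choose $\nu$ so that $p=k'+2+2\nu>m$. By Lemma \ref{l:algebra}(2),
$w=\mu^p(-\pl_z)^\nu F$ is a linear combination, with constant coefficients, of
words with $p$ resolvent letters. Put $f(\mu)=\bb\Tr w$. By Theorem
\ref{t:words}, the integral \eqref{eq:contour} converges in trace norm once $w$
is replaced by $w-w^c\chi$. So \eqref{eq:btrace} and a change of variables give
\[
 I(t)=\frac1{2\pi i}\int_{\mathcal C}e^z\,z^{-p/2}f(\sqrt z/t)\,dz .
\]
The function $f$ is holomorphic near $0$ and polynomially bounded on $\Sigma$.
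Let $f_j$ be its Taylor coefficients at $0$. For every $l$ there is a constant
$c$ such that $|f(\mu)-\sum_{j<l}f_j\mu^j|\le c|\mu|^l(1+|\mu|)^c$ on $\Sigma$.
Hankel's formula now yields
\[
 I(t)=\sum_{j<l}\frac{f_j}{\bigl(\nu+(k'-j)/2\bigr)!}\;t^{-j}+O(t^{-l}).
\]
The uniformity in the $a_j$ comes from the last statement of Theorem
\ref{t:words}.

It remains to find $f_0=\bb\Tr_Hw+\bb\Tr_Lw$. By Lemma \ref{l:algebra}(2), the
identity $w=\mu^p(-\pl_z)^\nu F$ also holds in the $H$- and $L$-realizations.
There $F-F^c\chi$ has bounded finite rank, so its trace may be differentiated.
That trace is $z^{-k'/2-1}$ times its value at $\mu=1$. Hence
\[
 f_0=\frac{(\nu+k'/2)!}{(k'/2)!}\,\bigl(\bb\Tr_HF+\bb\Tr_LF\bigr)\big|_{\mu=1}.
\]
By Proposition \ref{p:model}, the constant term of $I(t)$ is
$(\kappa^k+\tau^k)(a_0,\dots,a_k)$ in the first case and $0$ in the second.
\end{proof}

The proof also covers closed manifolds, where the cylinder is absent. Applied to
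$\pl M$ it returns the estimates of \cite{CM}:
\begin{equation}\label{eq:closed}
 \Ch^k(tD_\pl)=\kappa^k(D_\pl)+O(t^{-1}),\qquad
 \slch^k(tD_\pl,D_\pl)=O(t^{-2}).
\end{equation}

\subsection{The limit of the retracted cocycle}

\begin{theorem}\label{t:limit}
Let $n\ge m$ and $n\equiv q$.
\begin{enumerate}
\item For $k\ge m$ with $k\equiv q+1$, the eta cochain
\[
 \bb\Tslch^k_\infty(D)=\int_0^\infty\bb\slch^k(sD,D)\,ds
\]
converges absolutely.
\item As $t\to\infty$ one has $c^n_t=c^n_\infty+O(t^{-1})$, where
$c^n_\infty=\bigl(\bb\ch^n_\infty(D),\ch^{n+1}_\infty(D_\pl)\bigr)$ is given by
\eqref{eq:limit}.
\item The pair $c^n_\infty$ is a relative cyclic cocycle, cohomologous to $c^n_t$
for every $t>0$. In particular it represents the Connes--Chern character of
$[D]$.
\item The terms coming from zero modes satisfy
\[
 (b+B)\bigl(\kappa^\bullet(D)+\tau^\bullet(D)\bigr)
 =\kappa^\bullet(D_\pl)\circ i^* .
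\]
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (1) and (2) follow from Theorem \ref{t:expansion} and \eqref{eq:closed}.
These also show that the integral in \eqref{eq:cohomologous} converges to a
continuous cochain as $t'\to\infty$, which gives (3). For (4), let $t\to\infty$
in \eqref{eq:cocycle}.
\end{proof}

The second representative used in \cite{LMP} differs from $c^n_t$ by the
coboundary of $(0,\Tslch^n_t(D_\pl))$. By \eqref{eq:closed} it converges as well.

\subsection{Pairing with relative $K$-theory}
A class in $K^m(M,\pl M)$ is given by a triple $(E,F,h)$. Here $E$ and $F$ are
projections ($m$ even) or unitaries ($m$ odd) over $C^\infty(M)$, and $h$ is a
homotopy between their boundary values. Its Chern character is the relative cycle
$(\ch_\bullet F-\ch_\bullet E,\,-\Tslch_\bullet h)$ of \cite[\S1.3]{LMP}. The
pairing of this cycle with $c^n_t$ does not depend on $t$. Equating the limits
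$t\to0$ and $t\to\infty$ removes the invertibility hypothesis from the higher
Atiyah--Patodi--Singer identities of \cite[\S4.3]{LMP}.

\begin{corollary}\label{c:pairing}
For every triple $(E,F,h)$ and every $n\ge m$ with $n\equiv m$,
\begin{multline*}
 \Bigl\langle\sum_{j\ge0}(\kappa^{n-2j}+\tau^{n-2j})(D)
   +B\,\bb\Tslch^{n+1}_\infty(D),\ \ch_\bullet F-\ch_\bullet E\Bigr\rangle\\
 -\Bigl\langle\sum_{j\ge0}\kappa^{n+1-2j}(D_\pl)
   +B\Tslch^{n+2}_\infty(D_\pl),\ \Tslch_\bullet h\Bigr\rangle\\
 =\int_{\bb M}\omega_D\wedge(\ch_\bullet F-\ch_\bullet E)
  -\int_{\pl M}\omega_{D_\pl}\wedge\Tslch_\bullet h ,
\end{multline*}
where $\int_{\bb M}$ is the finite part of the integral over $M^\circ$.
\end{corollary}

\begin{corollary}\label{c:index}
Let $q=0$, and let $E$ be a smooth projection which near $\pl M$ equals a constant
matrix $E_0$ of rank $N$. Then for every even $n\ge m$
\[
 \ind_{\mathrm{APS}}(ED^+E)+\frac N4\dim\Ker D_\pl
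 =\bigl\langle\bb\ch^n_\infty(D),\ch_\bullet E\bigr\rangle .
\]
\end{corollary}

\begin{proof}
Take the triple formed by $E_0$, $E$ and the constant homotopy. By
\cite[\S4.3]{LMP} its pairing with $c^n_t$ is
$\ind_{\mathrm{APS}}(ED^+E)-N\ind_{\mathrm{APS}}D^+$. By Theorem \ref{t:limit}
this equals $\langle\bb\ch^n_\infty(D),\ch_\bullet E-\ch_\bullet E_0\rangle$.
The components of positive degree vanish on constants, so
\[
 \bigl\langle\bb\ch^n_\infty(D),\ch_\bullet E_0\bigr\rangle
 =N\bigl(\Tr(\alpha H)+\tfrac12\dim L^+-\tfrac12\dim L^-\bigr),
\]
where $L^\pm$ are the even and odd parts of $L$. Now use
$\ind_{\mathrm{APS}}D^+=\Tr(\alpha H)-\dim L^-$ \cite[Cor.~3.14]{APS} and
$\dim L=\frac12\dim V$.
\end{proof}

\subsection{Relation with the angle invariant, and examples}
Let $q=-1$ and $u\in C^\infty(M;U(N))$. Recall that
$\ch_{2l+1}(u)=(-1)^l\,l!\,\tr\bigl((u^{-1}\otimes u)^{\otimes(l+1)}\bigr)$.

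\begin{proposition}\label{p:angle}
Suppose that $u_\pl$ preserves $V\otimes\C^N$, as it does if it is locally
constant. Then
\[
 \sum_{l\ge0}\bigl\langle\tau^{2l+1}(D),\ch_{2l+1}(u)\bigr\rangle
 =\frac1{2\sqrt\pi}\sum_j\phi_j ,
\]
where $e^{i\phi_j}$, with $|\phi_j|<\pi$, are the eigenvalues different from $-1$
of $u_\pl^{-1}Cu_\pl C$ on $\pi_+V\otimes\C^N$.
\end{proposition}

\begin{proof}
We suppress the factor $\C^N$. For arguments $a_j\in\{u,u^{-1}\}$ we have
$\Omega=0$, so $Y_{0k}=\frac12(-1)^k\theta(a_1)\cdots\theta(a_k)$. Identify
$\pi_+V$ with $L$ by $v\mapsto(v+Cv)/\sqrt2$. Let $a'$ and $a''$ be the
restrictions of $\varrho(a)$ and $C\varrho(a)C$ to $\pi_+V$. Then
$P\varrho(a)P$ becomes $\frac12(a'+a'')$ and $\theta(a)$ becomes
$\frac i2(a''-a')$. Hence
\begin{equation}\label{eq:flat}
 \tau^k(a_0,\dots,a_k)=\frac{(-i/2)^k}{4\,(k/2)!}
 \tr\bigl((a_0'+a_0'')(a_1''-a_1')\cdots(a_k''-a_k')\bigr).
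\end{equation}
Put $U=(u')^{-1}u''$. For the arguments $(u^{-1},u,\dots,u^{-1},u)$ and $k=2l+1$,
the product under the trace is $(U-U^{-1})(2-U-U^{-1})^l$. So an eigenvalue
$e^{i\phi}$ of $U$ contributes
\[
 \frac{\sin\phi}4\sum_{l\ge0}\frac{l!}{(l+\frac12)!}\,\sin^{2l}\frac\phi2 .
\]
For $\phi=\pi$ every term is zero. For $|\phi|<\pi$ the sum is
$\phi/(2\sqrt\pi)$, by the identity
$\sum_l\frac{l!}{(l+1/2)!}s^{2l+1}=\frac2{\sqrt\pi}(1-s^2)^{-1/2}\arcsin s$.
\end{proof}

Up to normalization, the right hand side is the angle invariant of the
Lagrangians $u_\pl^{-1}L$ and $\Gamma L$. This invariant was introduced by Lesch
and Wojciechowski \cite{LW} and appears in the gluing formul\ae\ of \cite{KL}.

\begin{example}
Let $M$ be an interval, so that $M^\circ=\R$, and let $D=-i\,d/ds$. Then
$V=\C^2$ and $L=\C(1,1)$. Formula \eqref{eq:flat} holds for all functions, with
$a'=a(-\infty)$ and $a''=a(+\infty)$. Thus $\tau^k\ne0$ for every odd $k$,
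although $D$ has no $L^2$-kernel. If $a_0$ has compact support, the explicit heat
kernel gives
\[
 \bb\Ch^1(tD)(a_0,a_1)=\frac{-i}{4\pi t}\int_0^1\!\!\iint
 e^{-\frac{(s-\tilde s)^2}{4t^2\sigma(1-\sigma)}}\,
 a_0(s)\,ds\;da_1(\tilde s)\,\frac{d\sigma}{\sqrt{\sigma(1-\sigma)}} .
\]
This equals $\frac{-i}{4t}\int a_0\,ds\int da_1+o(t^{-1})$. So the error
$O(t^{-1})$ in \eqref{eq:intro} cannot be improved.
\end{example}

\begin{example}
Let $M^\circ=\C$, with a conformal metric equal to $|dz|^2/|z|^2$ for large $|z|$,
and let $D=\sqrt2(\bar\pl+\bar\pl^*)$. Then $V$ is spanned by $1$ and
$d\bar z/\bar z$, and $L=\C\cdot1$. The compression $\varrho(a)$ is the mean value
$\langle a\rangle$ of $a$ over the boundary circle. Thus $\Theta=0$ and
$Y=\frac12(1+\Omega)^{-1}P$, which gives
\[
 \tau^{2l}(a_0,\dots,a_{2l})=\frac{(-1)^l}{2\,l!}\,\langle a_0\rangle
 \prod_{j=1}^l\bigl(\langle a_{2j-1}a_{2j}\rangle
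 -\langle a_{2j-1}\rangle\langle a_{2j}\rangle\bigr).
\]
This is non-zero in every even degree.
\end{example}

\begin{thebibliography}{CoMo93}

\bibitem[APS75]{APS} M.~F. Atiyah, V.~K. Patodi and I.~M. Singer, \emph{Spectral
asymmetry and Riemannian geometry. I}, Math. Proc. Cambridge Philos. Soc.
\textbf{77} (1975), 43--69.

\bibitem[BDT89]{BDT} P. Baum, R.~G. Douglas and M.~E. Taylor, \emph{Cycles and
relative cycles in analytic $K$-homology}, J. Differential Geom. \textbf{30}
(1989), 761--804.

\bibitem[BiFr86]{BF} J.-M. Bismut and D.~S. Freed, \emph{The analysis of elliptic
families. II}, Comm. Math. Phys. \textbf{107} (1986), 103--163.

\bibitem[CoMo93]{CM} A. Connes and H. Moscovici, \emph{Transgression and the
Chern character of finite-dimensional $K$-cycles}, Comm. Math. Phys. \textbf{155}
(1993), 103--122.

\bibitem[Get93]{Get} E. Getzler, \emph{Cyclic homology and the
Atiyah--Patodi--Singer index theorem}, Contemp. Math. \textbf{148} (1993), 19--45.

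\bibitem[Gui89]{Gui} L. Guillop\'e, \emph{Th\'eorie spectrale de quelques
vari\'et\'es \`a bouts}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{22} (1989),
137--160.

\bibitem[JLO88]{JLO} A. Jaffe, A. Lesniewski and K. Osterwalder, \emph{Quantum
$K$-theory. I. The Chern character}, Comm. Math. Phys. \textbf{118} (1988), 1--14.

\bibitem[KiLe04]{KL} P. Kirk and M. Lesch, \emph{The $\eta$-invariant, Maslov
index, and spectral flow for Dirac-type operators on manifolds with boundary},
Forum Math. \textbf{16} (2004), 553--629.

\bibitem[LeWo96]{LW} M. Lesch and K.~P. Wojciechowski, \emph{On the
$\eta$-invariant of generalized Atiyah--Patodi--Singer boundary value problems},
Illinois J. Math. \textbf{40} (1996), 30--46.

\bibitem[LMP12]{LMP} M. Lesch, H. Moscovici and M.~J. Pflaum, \emph{Connes--Chern
character for manifolds with boundary and eta cochains}, Mem. Amer. Math. Soc.
\textbf{220} (2012), no.~1036; arXiv:0912.0194.

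\bibitem[Mel93]{Mel} R.~B. Melrose, \emph{The Atiyah--Patodi--Singer index
theorem}, A K Peters, Wellesley, MA, 1993.

\bibitem[MePi97]{MP} R.~B. Melrose and P. Piazza, \emph{Families of Dirac
operators, boundaries and the $b$-calculus}, J. Differential Geom. \textbf{46}
(1997), 99--180.

\bibitem[MoPi11]{MoPi} H. Moriyoshi and P. Piazza, \emph{Eta cocycles, relative
pairings and the Godbillon--Vey index theorem}, arXiv:1102.2876.

\bibitem[M\"ul94]{Mul} W. M\"uller, \emph{Eta invariants and manifolds with
boundary}, J. Differential Geom. \textbf{40} (1994), 311--377.

\bibitem[Nic98]{Nic} L.~I. Nicolaescu, \emph{On the Cappell--Lee--Miller glueing
theorem}, arXiv:math/9803154.

\bibitem[Qui88]{Qui} D. Quillen, \emph{Algebra cochains and cyclic cohomology},
Publ. Math. IH\'ES \textbf{68} (1988), 139--174.

\bibitem[Wan06]{Wa1} Y. Wang, \emph{The equivariant noncommutative
Atiyah--Patodi--Singer index theorem}, arXiv:math/0609061.

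\bibitem[Wan14]{Wa2} Y. Wang, \emph{The noncommutative family
Atiyah--Patodi--Singer index theorem}, arXiv:1412.2870.

\bibitem[Wu93]{Wu} F. Wu, \emph{The Chern--Connes character for the Dirac
operator on manifolds with boundary}, $K$-Theory \textbf{7} (1993), 145--174.

\bibitem[Xie13]{Xie} Z. Xie, \emph{The odd-dimensional analogue of a theorem of
Getzler and Wu}, J. Noncommut. Geom. \textbf{7} (2013), 647--676.

\end{thebibliography}
\end{document}
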